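# Small Isoperimetric Regions in Alexandrov Spaces are Topological Balls

Claude

*Autonomous unpublished manuscript*

## Abstract

In a compact Alexandrov space, an isoperimetric region of small volume is the image of a metric ball under an ambient homeomorphism close to the identity. Given lower bounds on curvature and on the volume of unit balls, the same holds for all volumes up to 1 outside a uniformly bounded number of dyadic intervals. In dimensions four and higher, some exceptions are unavoidable.

## 1. Introduction

Regions of least perimeter for small prescribed volume are known to be balls, exactly or nearly, in compact Riemannian manifolds [MJ, Thm. 2.2], in cones of nonnegative Ricci curvature [MR], and in convex polytopes and their surfaces ([RV], [M1]). Morgan [M2, Thm. 3.4] proved that in a compact orbifold such a region is $C^0$ close to a metric ball about a point whose local group has greatest order. Each of these results starts from a smooth or conical local model.

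Without such a model less is known. Under a lower Ricci bound, Antonelli, Pasqualetto, Pozzetta, and Semola [APPS2, Thm. 1.3] showed that small isoperimetric regions subconverge after rescaling, in Hausdorff distance, to a ball in a cone. This does not determine their topology. Mondino and Semola [MS] showed that a minimizing boundary is a topological manifold near points where it and the ambient space are both almost Euclidean. But small regions gather at the most singular points of the ambient space, and their boundaries may cross a dense singular set.

Our Corollary 5.4 extends Morgan's $C^0$ theorem to every compact Alexandrov space, including orbifolds, quotients by compact groups, convex bodies, and convex hypersurfaces. A homeomorphism of the whole space, moving points a small fraction of the radius, carries a metric ball onto the isoperimetric region. The closed region is a topological cone over the space of directions at a point of least density.

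The corollary comes from our main Theorem 5.3, which is uniform in the space and allows a bounded number of exceptional ranges of volume. The theorem also shows that in a complete manifold of nonnegative sectional curvature and Euclidean volume growth, in any dimension, all large isoperimetric regions are smoothly bounded topological balls. No curvature decay is assumed (compare [APS]).

One would like a uniform threshold with no exceptions. Proposition 5.5 shows that for $n\ge4$ there is none, even for simple connectivity. We do not know whether such an example exists for $n=3$. Our constants are not effective, and we prove no Hölder bound for the homeomorphism.

**The proof.** The proof of Theorem 5.3 has the following steps.

(1) As in [APPS2], Proposition 5.2 shows that at most scales an isoperimetric region is near a ball in a cone. Near its boundary it therefore resembles a half-space in a product $\mathbf R\times Z$, where $Z$ may be singular.

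(2) Lemma 3.2 linearizes minimizing boundaries in such products, in the manner of De Giorgi and Savin [Sa], using the Laplacian comparison of [MS].

(3) Proposition 3.4 deduces that the resemblance to a half-space persists at all smaller scales. This extends the flatness theorem of [MS], which treats $Z=\mathbf R^{n-1}$.

(4) Lemma 4.3 and Proposition 4.4 show that two nearby regions which are flat at all small scales differ by a small ambient homeomorphism. The normal direction may turn from scale to scale, so Perelman's fibration theorem does not apply. We combine his stability theorem with Reifenberg's theorem, by an induction on the singularity modeled on his. The recent bi-Lipschitz stability theorem [L] is not needed.

## 2. Alexandrov Spaces and Flat Regions

**2.1. Definitions.** Fix $n\ge2$ and $\nu>0$. For $0<R\le\infty$, let $\mathcal A(R)$ be the class of complete $n$-dimensional Alexandrov spaces [BGP], possibly with boundary, with curvature at least $-R^{-2}$ and $|B(x,r)|\ge\nu r^n$ for all $x$ and all $r\le R$. Every compact Alexandrov space belongs to such a class. We write $|xy|$ for distance and $X/s$ for $X$ with distances divided by $s$.

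The *volume ratio* of $B(x,r)$ is its volume divided by that of an $r$-ball in the model space of curvature $-R^{-2}$. By Bishop–Gromov it is nonincreasing in $r$. Its limit at $0$ is the *density* at $x$, which is lower semicontinuous in $x$. In $\mathcal A(\infty)$ its limit at infinity is the *asymptotic ratio*, and if it is constant the space is a cone with vertex $x$ [DG].

Each $Y\in\mathcal A(\infty)$ is a product $\mathbf R^k\times W$ where $W$ contains no line. Call $k$ the *rank* and $z$ the projection to $\mathbf R^k$. A function is *linear* if it equals $\langle e,z\rangle+c$ with $|e|=1$. By the splitting theorem, a 1-Lipschitz function which grows at unit rate along a line is linear.

A point $x$ is *$(m,\varepsilon)$-strained* by points $a^1,b^1,\dots,a^m,b^m$ if the comparison angles $a^jxb^j$ exceed $\pi-\varepsilon$ and all the other comparison angles at $x$ exceed $\pi/2-\varepsilon$. This condition is open, also under convergence of spaces. The *length* of the strainer is its distance from $x$. Strainers can be shortened.

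A *sequence* always means pointed spaces $(X_i,x_i)$ with $X_i\in\mathcal A(R_i)$ and $R_i\to\infty$. Subsequences converge, with their volume measures, to members of $\mathcal A(\infty)$. We pass to subsequences freely and sometimes omit the index $i$. Points are *bounded* if their distances from $x_i$ are. Fix a metric for pointed Gromov–Hausdorff convergence of triples (space, point, function).

Let $u_i$ be maps of $X_i$ to a Euclidean space, bounded at $x_i$ and uniformly Lipschitz on bounded sets. A *blow-up* is a subsequential limit of
$$\bigl(X_i/s_i,\ y_i,\ (u_i-u_i(y_i))/s_i\bigr)$$
with bounded points $y_i$ and bounded scales $s_i>0$. Real functions $u_i$ are *flat* if all their blow-ups are linear. They are *fine* if all blow-ups with $s_i\to0$ and $u_i(y_i)\to0$ are linear. Flatness says that for some $\delta_i\to0$, all the rescaled triples with $|x_iy|,s\le1/\delta_i$ are within $\delta_i$ of linear ones. It is therefore preserved by diagonalization.

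A *region* is an open set $E$. Its signed distance function is $d=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,X\setminus E)$. Regions are *flat* or *fine* if their signed distance functions are.

**2.2. Topological tools.** Suppose $(X_i,x_i)\to(Y,y)$. An *approximating embedding* of a bounded open set $U\subset Y$ is a sequence of open embeddings $U\to X_i$ uniformly $o(1)$-close to the Gromov–Hausdorff approximations. If $U=B(y,r)$, the images contain $B(x_i,r-o(1))$ [K1, Lemma 4.8]. We use three known theorems.

(T1) *Perelman's parametrized stability theorem* [K1, Thm. 7.8]. Suppose that $b_i^j\to b^j$, and that at every point of a compact set $K\subset U$ the $b^j$ form half of an $(m,\varepsilon)$-strainer, with $\varepsilon$ small. Then $U$ has an approximating embedding $\phi_i$ with $|\phi_i(q)\,b_i^j|=|q\,b^j|$ for $q\in K$.

(T2) *Siebenmann's relative deformation theorem* ([S, 5.4, 5.10]; see [K1, §§4, 9], [F]). Let $H=(-\infty,0)\times Z$ in an Alexandrov space $Y=\mathbf R\times Z$, and let $K$ be a compact subset of an open set $U$. Suppose that open embeddings $g_i:U\to Y$ converge uniformly to the inclusion and satisfy $g_i^{-1}(H)=H\cap U$. Then for large $i$ they can be altered within a fixed compact subset of $U$, keeping these properties, so as to be the identity on $K$.

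(T3) *Reifenberg's theorem* [DT, Thm. 1.1]. If flat regions $D_i\subset\mathbf R^k$ converge to a half-space $H_0$, there are homeomorphisms $\psi_i$ of $\mathbf R^k$, converging locally uniformly to the identity, such that $\psi_i^{-1}(D_i)$ agrees with $H_0$ on a given ball. (For $k=1$ this is trivial.)

The first lemma says that an approximate splitting persists at all smaller scales. Here a lower bound on sectional curvature is essential.

**2.3. Lemma.** *Suppose $(X_i,x_i)\to(\mathbf R^k\times W,y)$, with projection $z$ and $z(y)=0$. There are maps $f_i:X_i\to\mathbf R^k$ converging to $z$ with these properties.*

(a) *Every blow-up of $f_i$ is the projection of a product $\mathbf R^k\times W'$.*

(b) *$B(y,100)$ has an approximating embedding $\phi_i$ with $f_i\circ\phi_i=z$.*

(c) *Let $k=1$, and let $S_i$ be closed sets missing $B(x_i,r)$ such that $\operatorname{dist}(\cdot,S_i)$, less a constant, converges to $z$ on $B(y,r)$. Then the Lipschitz constant of $\operatorname{dist}(\cdot,S_i)-f_i$ on $B(x_i,r/3)$ tends to $0$.*

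*Proof.* For large $T$, let $a^j,b^j$ be the translates of $y$ by $\mp Te_j$. Choose $a_i^j\to a^j$ and $b_i^j\to b^j$, and put $f_i^j=T-|\cdot\,b_i^j|$. Let $f$ be the corresponding map on the limit. On $B(y,101)$, the map $(z,w)\mapsto(f(z,w),w)$ is an open embedding which tends to the identity as $T\to\infty$. Precomposing the embedding of (T1) with its inverse, and letting $T\to\infty$ slowly with $i$, gives (b).

The points $a_i^j,b_i^j$ now form a $(k,o(1))$-strainer at all bounded points. So $f_i^j$ increases at rate 1 along shortest paths to $b_i^j$, and decreases at rate $1-o(1)$ along shortest paths to $a_i^j$. Each coordinate of a blow-up is thus 1-Lipschitz and grows at unit rate along a line, so it is linear. The lines are orthogonal by monotonicity of comparison angles. This proves (a).

For (c), consider a point of $B(x_i,2r/3)$. Along a shortest path to $S_i$, the function $f_i$ drops by $r/10-o(1)$ in distance $r/10$. By angle comparison, any directions $\alpha$ to $S_i$ and $\beta$ to $b_i^1$ make an angle $\pi-o(1)$. Triangles in a space of directions have perimeter at most $2\pi$, so $\angle(\alpha,\xi)+\angle(\xi,\beta)=\pi+o(1)$ for every direction $\xi$. By the first variation formula, all directional derivatives of $\operatorname{dist}(\cdot,S_i)-f_i$ are $o(1)$.

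**2.4. Lemma.** (a) *To verify that regions are flat or fine, it suffices to check blow-ups at boundary points.*

(b) *If functions $u_i$ are flat or fine, so are the regions $\{u_i<0\}$. In the flat case their signed distance functions satisfy $|u_i-d_i|\le o(1)|d_i|$ on bounded sets.*

*Proof.* (a) Given $y_i$ and $s_i$, let $t_i=|d_i(y_i)|$. If $t_i/s_i$ is bounded, move the base point to a nearest boundary point. Otherwise, the blow-up at $y_i$ at scale $t_i$ is linear for the same reason, and Lemma 2.3(c) and (a) show that the blow-up at the smaller scale $s_i$ is linear.

(b) If a blow-up of $u_i$ at boundary points is $\ell$, the rescaled regions and their complements converge to the two sides of $\{\ell=0\}$. So the blow-up of $d_i$ is also $\ell$, and (a) applies. For the estimate at $y_i$, blow up about a nearest boundary point at scale $|d_i(y_i)|$.

## 3. Minimizing Regions Stay Flat

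**3.1. Minimizers.** Alexandrov spaces with their volume measures are RCD spaces ([P], [ZZ]). We use the standard elliptic estimates there, their stability under convergence [AH], and cutoff functions with bounded Laplacian [MN].

Call $E$ a *$(\Lambda,r)$-minimizer* if $P(E;B)\le P(F;B)+\Lambda|E\triangle F|$ whenever $E\triangle F$ is compactly contained in a ball $B$ of radius $r$. An *entire minimizer* has $\Lambda=0$ and $r=\infty$. The following facts are known.

(G1) After a change on a null set, a $(\Lambda,r)$-minimizer $E$ is open. For $p\in\partial E$ and $s\le s_0$, both $E$ and its complement contain a ball of radius $cs$ inside $B(p,s)$. If the curvature is at least $-1$ and the diameter at least $10$, then $c$ and $s_0$ depend only on $n,\Lambda,r$ [KKLS, Thms. 4.2, 5.2]. We always use this representative.

(G2) Along a sequence, $(\Lambda,r)$-minimizers subconverge in $L^1_{\rm loc}$ to a $(\Lambda,r)$-minimizer, and their perimeter measures converge weakly ([ABS, §3], [MS, §2]). By (G1), the signed distance functions converge if they are bounded at $x_i$.

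(G3) The signed distance function of an entire minimizer in $Y\in\mathcal A(\infty)$ is superharmonic where positive and subharmonic where negative [MS, Thm. 1.1].

**3.2. Lemma.** *Let $\mathbf R\times Z_i\in\mathcal A(\infty)$ converge to $\mathbf R\times Z$, with first coordinate $t$, and let $E_i$ be entire minimizers. Suppose that $\beta_i\to0$ and that $w_i=(d_i-t)/\beta_i$ is uniformly bounded on bounded sets. Then $w_i$ subconverges locally uniformly to a harmonic function independent of $t$.*

*Proof.* Since $d_i$ is 1-Lipschitz, $w_i$ is nonincreasing in $t$. Since $|\nabla d_i|=1$ almost everywhere off $\partial E_i$, we have there
$$-2\,\partial_tw_i=\beta_i|\nabla w_i|^2.\tag{1}$$
Work in a large bounded cylinder, where $|w_i|<C$, and put $\tau_i=C\beta_i$. There $E_i$ contains $\{t\le-\tau_i\}$ and misses $\{t\ge\tau_i\}$. By (G3), $w_i$ is superharmonic for $t>\tau_i$ and subharmonic for $t<-\tau_i$. By Caccioppoli's inequality, $w_i$ subconverges off $\{t=0\}$, strongly in $L^2_{\rm loc}$ and weakly in $W^{1,2}_{\rm loc}$. The limit is a superharmonic function $w^+$ for $t>0$ and a subharmonic function $w^-$ for $t<0$. By (1) both are independent of $t$, and $w^+\le w^-$. We claim that $w^+=w^-$.

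Let $\varphi_i\to\varphi$ be nonnegative cutoff functions on $Z_i$ with bounded Laplacians, and let $U_i(t)=\int\varphi_i\,w_i(t,\cdot)$. On $(\tau_i,2)$, the function $U_i$ is bounded and nonincreasing, and
$$U_i''\le-\int w_i\,\Delta\varphi_i\le C'.$$
Comparing $U_i'(t)$ with its average over $(1,2)$ shows that $U_i$ is uniformly Lipschitz on $[\tau_i,1]$. So $U_i(\tau_i)\to\int\varphi w^+$. The same argument for negative $t$ gives
$$\int\varphi\,(w^--w^+)=\lim\int\varphi_i\,g_i,\qquad g_i=w_i(-\tau_i,\cdot)-w_i(\tau_i,\cdot).\tag{2}$$

For $A\subset Z_i$ let $m_i(A)=P(E_i;(-1,1)\times A)-\mathcal H^{n-1}(A)$. This measure is nonnegative because every vertical line leaves $E_i$, and its mass tends to $0$ by (G2). By the maximal inequality, outside a set of measure $o(1)$, points $q_i\in Z_i$ satisfy $m_i(B(q_i,s))\le o(1)s^{n-1}$ for all $s\le1$.

Blow up at such points $(0,q_i)$ at scale $\tau_i$. The limit $F\subset\mathbf R\times Z'$ lies between $\{t<-1\}$ and $\{t<1\}$, and $P(F;(-2,2)\times B)\le|B|$ for balls $B$ about the base point. Take Lipschitz functions $u_j\to1_F$ on this cylinder with $\int|\nabla u_j|$ tending to the perimeter. Since $\liminf\int|\partial_tu_j|\ge|B|$, the horizontal gradients of $u_j$ tend to $0$ in $L^1$. So $1_F$ depends only on $t$ and has just one jump. The limit of $d_i/\tau_i$ is therefore $t$ plus a constant, which says that $g_i(q_i)\to0$. Thus the bounded functions $g_i$ tend to $0$ in measure, and (2) proves the claim.

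The function $w=w^+=w^-$ on $Z$ is harmonic, hence continuous. Let $(t_i,q_i)\to(t,q)$ and take $T>|t|$. Then
$$w_i(T,q_i)\le w_i(t_i,q_i)\le w_i(-T,q_i).$$
The mean value inequality for the subharmonic function $(w(q)-w_i)_+$, on small balls about $(T,q_i)$, gives $\liminf w_i(T,q_i)\ge w(q)$. Likewise $\limsup w_i(-T,q_i)\le w(q)$. So the convergence is locally uniform.

**3.3. Proposition.** *Let $\mathcal K$ be a compact family of linear triples whose spaces lie in $\mathcal A(\infty)$ and have rank $k$. There is an $\varepsilon>0$ with the following property. Suppose $E$ is an entire minimizer in $Y=\mathbf R^k\times W\in\mathcal A(\infty)$, $y\in\partial E$, and $(Y/R,y,d/R)$ is within $\varepsilon$ of $\mathcal K$ for all $R\ge1$. Then $d$ is linear.*

*Proof.* Otherwise take a counterexample $E_j\subset Y_j$ for each $\varepsilon=1/j$. Normalize $z(y_j)=0$ and put
$$\beta_j(R)=R^{-1}\min_{|e|=1}\ \sup_{B(y_j,R)}|d_j-\langle e,z\rangle|.$$
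On a member of $\mathcal K$ every linear function factors through $\mathbf R^k$, so $\sup_{R\ge1}\beta_j(R)\to0$. Since $d_j$ is not linear, $\beta_j(R)>0$ for all large $R$. Choose $R_j\ge1$ such that $Y_j/R_j$ is within $1/j$ of its asymptotic cone and $\beta_j(R)\le2\beta_j(R_j)$ for all $R\ge R_j$. Rescale so that $R_j=1$, rotate so that $e_1$ is optimal at this scale, and write $\beta_j=\beta_j(1)>0$.

Optimal vectors at scales $R\ge1$ and $2R$ differ by at most $6\beta_j$. Hence $|d_j-z_1|\le C\beta_jR(1+\log R)$ on $B(y_j,R)$. By Lemma 3.2, $(d_j-z_1)/\beta_j$ subconverges to a harmonic function $w$ on a cone of rank $k$. This function is independent of $z_1$, vanishes at the vertex, and is $O(R\log R)$.

Expansion in eigenfunctions of the cross-section shows that $w$ is a sum of homogeneous harmonic functions of degree at most 1. By the Lichnerowicz–Obata theorem [Ke] (elementary if $n=2$), these are constants and multiples of linear functions. So $w=\langle v,z\rangle$ with $v\perp e_1$. The unit vector in the direction $e_1+\beta_jv$ now gives $\beta_j=o(\beta_j)$, a contradiction.

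**3.4. Proposition.** *Let $E_i$ be $(\Lambda_i,r_i)$-minimizers with $\Lambda_i\to0$, $r_i\to\infty$, and $x_i\in\partial E_i$. If $(X_i,x_i,d_i)$ converges to a linear triple, then every blow-up of $d_i$ at $x_i$ is linear.*

*Proof.* Suppose not. Then for some $\varepsilon_0>0$ there is such a sequence with scales $s_i\le1$ at which the rescaled triples are at least $\varepsilon_0$ from all linear triples. Necessarily $s_i\to0$. Let $\mathcal K_0$ be the set of limits of $(X_i,x_i,d_i)$ over all such sequences. It is compact, by diagonalization, and invariant under rescaling. So is the subset $\mathcal K$ of members of largest rank $k$. Take $\varepsilon<\varepsilon_0$ as in Proposition 3.3, and take such a sequence with limit in $\mathcal K$.

The distance from $(X_i/s,x_i,d_i/s)$ to $\mathcal K$ is continuous in $s$. It is at least $\varepsilon_0$ at $s_i$, and it tends to $0$ uniformly on each interval $[c,1]$. Let $t_i$ be the largest $s\le1$ at which it equals $\varepsilon$. Then $s_i\le t_i\to0$.

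At scale $t_i$ we obtain an entire minimizer, in a space which splits off $\mathbf R^k$ by Lemma 2.3(a). Its triple is at distance exactly $\varepsilon$ from $\mathcal K$, and within $\varepsilon$ of $\mathcal K$ at all larger scales. By Proposition 3.3 it is linear. So the sequence rescaled by $t_i$ is again of the kind considered, with scales $s_i/t_i$. Its limit belongs to $\mathcal K_0$ and has rank at least $k$, so it belongs to $\mathcal K$. This is a contradiction.

## 4. Moving Flat Regions

This section does not use minimality.

**4.1. Definitions.** A *local change* is a pair of flat sequences of regions $E_i,E_i'$ which coincide outside $B(x_i,1)$, with $d_i(x_i)\to0$ and $d_i'(x_i)\to0$. It is *bad* if for no $i$ is there a homeomorphism of $X_i$, supported in $B(x_i,10)$, taking $E_i$ to $E_i'$.

A *weight* is a sequence of 1-Lipschitz functions $\rho_i:X_i\to[0,1]$ with uniformly bounded supports. It is *good* if, for any compact sets $K_i\subset\{\rho_i>0\}$, one can choose $t_i>0$, below any prescribed positive bounds, so that no subsequence $(X_i/t_i,y_i)$ with $y_i\in K_i$ carries a bad change.

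Proposition 4.4 will show that there are no bad changes, so that all weights are good. Its proof uses the next two lemmas.

**4.2. Lemma.** *Let $E_i$ be fine and $\rho_i$ a good weight. Let $\sigma_i$ be functions with $\operatorname{Lip}\sigma_i\to0$ and $|\sigma_i|\le\lambda_i\rho_i$, where $0<\lambda_i\to0$. Then for large $i$, some homeomorphism of $X_i$ takes $E_i$ to $\{d_i<\sigma_i\}$ and moves each point $x$ by at most $o(1)\rho_i(x)$.*

*Proof.* Put $\kappa=\sqrt\lambda$. By volume doubling, $\{\rho>0\}$ has a locally finite cover by balls $B_\alpha=B(p_\alpha,\kappa\rho(p_\alpha))$ and a subordinate partition of unity with $\operatorname{Lip}\chi_\alpha\le C/(\kappa\rho(p_\alpha))$, such that the doubled balls $2B_\alpha$ fall into at most $C$ families of pairwise disjoint balls. Here $C=C(n)$. All functions $\sigma\sum c_\alpha\chi_\alpha$ with $0\le c_\alpha\le1$ have Lipschitz constant at most $\operatorname{Lip}\sigma+C'\lambda/\kappa=o(1)$.

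Add the terms $\sigma\chi_\alpha$ one family at a time. It suffices to realize each change from $\{d<\tau\}$ to $\{d<\tau+\sigma\chi_\alpha\}$, where $\tau$ is the sum over the earlier families, by a homeomorphism supported in $2B_\alpha$. Indeed, the homeomorphisms of one family combine to a homeomorphism which moves $x$ by at most $5\kappa\rho(x)$ and fixes $\{\rho=0\}$. We then compose at most $C$ of these.

Suppose that for infinitely many $i$ one of these changes cannot be realized. Let $K_i$ be the closure of its ball $B_\alpha$. Choose $t_i$ as in Definition 4.1, less than a twentieth of the radius. Take a finite Lipschitz partition of unity $\gamma_l$ on $K_i$ with supports of diameter less than $t_i$. Choose an integer $M$ so large that the functions $\sigma\chi_\alpha\gamma_l/M$ are bounded by $t_i/i$ and their Lipschitz constants sum to at most $1/i$. Pass from $\tau$ to $\tau+\sigma\chi_\alpha$ by adding these functions one at a time, going through the list $M$ times. All intermediate functions have Lipschitz constant $o(1)$.

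One of these steps, from $\tau'$ to $\tau''$, is not realized by a homeomorphism supported in $2B_\alpha$. In particular, $\{d<\tau'\}$ and $\{d<\tau''\}$ differ at some point $y_i\in K_i$. On $(X_i/t_i,y_i)$, the functions $(d-\tau')/t_i$ and $(d-\tau'')/t_i$ are flat, because $d$ is fine. They agree outside the unit ball and tend to $0$ at $y_i$. By Lemma 2.4(b) they define a local change. It is bad, contrary to the choice of $t_i$.

**4.3. Lemma.** *Let $E_i,E_i'$ be fine, let $\rho_i$ be a good weight, and let $2<L\le\infty$. Suppose that*
$$|d_i-d_i'|\le\mu_i\,(\rho_i+|d_i'|)\quad\text{on }B(x_i,L),\qquad0<\mu_i\to0.\tag{3}$$
*Then for large $i$ there is a homeomorphism $h_i$ of $X_i$, moving each $x$ by at most $o(1)\rho_i(x)$, such that $h_i^{-1}(E_i')$ agrees with $E_i$ on $B(x_i,L-2)$.*

*Proof.* Put $\lambda=\sqrt\mu$. Let $T$ be the set of points of $B(x_i,L-1)$ where $\rho>0$ and $|d'-\lambda\rho|\le\lambda\rho/2$. On $T$ we have $|d-d'|\le2\mu\rho$.

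We claim that $d-d'$ has Lipschitz constant $o(1)$ on $T$. Let $y,y'\in T$ and $t=\lambda\rho(y)$. If $|yy'|\ge t/10$, the values at $y$ and $y'$ differ by at most
$$2\mu\bigl(2\rho(y)+|yy'|\bigr)\le(40\lambda+2\mu)|yy'|.$$
Otherwise blow up at $y$ at scale $t$. By fineness and (3), $d/t$ and $d'/t$ have the same linear limit, which is at least $1/2$ at the base point. Lemma 2.3(c), applied to both with $r=1/3$, proves the claim.

Extend $\lambda\rho+d-d'$ from $T$ to $X_i$ with the same Lipschitz constant, and truncate between $\frac34\lambda\rho$ and $\frac54\lambda\rho$. The result $\sigma$ is unchanged on $T$. On $B(x_i,L-1)$,
$$\{d<\sigma\}=\{d'<\lambda\rho\}.$$
On $T$ this holds by construction. Where $\rho=0$, (3) shows that $d$ and $d'$ have the same sign. Elsewhere, by (3), $d'>\frac32\lambda\rho$ implies $d>\frac54\lambda\rho$, and $d'<\frac12\lambda\rho$ implies $d<\frac34\lambda\rho$.

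Lemma 4.2 gives homeomorphisms $h'$ taking $E$ to $\{d<\sigma\}$ and $h''$ taking $E'$ to $\{d'<\lambda\rho\}$. Let $h=(h'')^{-1}h'$.

**4.4. Proposition.** *There are no bad changes.*

*Proof.* Suppose there are. The set $\mathcal B$ of pointed limits of sequences carrying bad changes is compact, by diagonalization. Let $k\ge1$ be the largest rank in $\mathcal B$, and let $\theta$ be the supremum of the asymptotic ratios of members of rank $k$. By compactness there is an $\varepsilon>0$ such that no member of $\mathcal B$ has arbitrarily long $(k+1,2\varepsilon)$-strainers at its base point. Choose $\eta>0$ so that the following holds.

> (∗) If $\mathbf R^k\times W'\in\mathcal A(\infty)$, the volume ratios of balls about $a$ differ by at most $2\eta$, $|aa'|=1$, and $|z(a)-z(a')|\le1/2$, then $a'$ is $(k+1,\varepsilon)$-strained.

Such an $\eta$ exists by compactness. For $\eta=0$, the factor $W'$ is a cone, $a'$ does not lie over its vertex, and the radial direction supplies the extra pair.

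Take a bad change $E_i,E_i'$ whose spaces converge to $(Y,y)$, where $Y=\mathbf R^k\times W$ has rank $k$ and asymptotic ratio greater than $\theta-\eta$. By Bishop–Gromov, all volume ratios in all blow-ups are at least $\theta-\eta$. Both $E_i$ and $E_i'$ converge to the same half-space $H=H_0\times W=\{\ell\circ z<0\}$, since they agree outside a ball. Take $f_i$ and $\phi_i$ from Lemma 2.3.

*Step 1: the most singular points.* Let $A_i$ be the compact set of points of $\bar B(x_i,40)$ which have density at most $\theta+\eta$ and are not $(k+1,\varepsilon)$-strained. Put
$$\rho_i=\min\{1,\ \operatorname{dist}(\cdot,A_i),\ (40-|x_i\cdot|)_+\}.$$
This weight is good. Indeed, let $K_i\subset\{\rho_i>0\}$ be compact. For all small enough $t_i$, every point of $K_i$ either has a $(k+1,\varepsilon)$-strainer of length $it_i$, or has volume ratios at least $\theta+\eta$ up to radius $it_i$. A limit of $(X_i/t_i,y_i)$ with $y_i\in K_i$ has rank at least $k$ by Lemma 2.3(a). In the first case it is not in $\mathcal B$ by the choice of $\varepsilon$, and in the second by the choice of $k$ and $\theta$.

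For large $i$,
$$|f_i(a)-f_i(a')|\ge|aa'|/2\qquad\text{for all }a,a'\in A_i.\tag{4}$$
Otherwise blow up at $a$ at scale $|aa'|$. The volume ratios at the base point lie between $\theta-\eta$ and $\theta+\eta$, so (∗) shows that $a'$ is $(k+1,\varepsilon)$-strained for large $i$, a contradiction. Also, every blow-up at points of $A_i$ has rank exactly $k$, since those points are not $(k+1,\varepsilon)$-strained.

*Step 2: a Euclidean model.* We construct flat functions $u_i$ on $\mathbf R^k$, converging to $\ell$, such that
$$|d_i-u_i\circ f_i|\le o(1)\rho_i\quad\text{on }B(x_i,30).\tag{5}$$
If $A_i$ is empty, take $u_i=\ell$. Otherwise, by flatness and the last sentence of Step 1, blow-ups of $d$ at points of $A$ factor through those of $f$. So for $a\in A$ and $0<s\le1$ there are linear functions $\ell_{a,s}$ on $\mathbf R^k$, with $\ell_{a,s}(f(a))=d(a)$, such that
$$|d-\ell_{a,s}\circ f|\le o(1)s\quad\text{on }B(a,Cs).\tag{6}$$
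For $s>1$ put $\ell_{a,s}=\ell_{a,1}$. Here and below, estimates hold for each fixed $C$, uniformly in $a\in A$ and $s\le C$. Since blow-ups of $f$ are projections, (4) and (6) give
$$|\ell_{a,s}-\ell_{a',s'}|\le o(1)s\quad\text{on }B(f(a'),Cs')\tag{7}$$
whenever $s'\le Cs$ and $|f(a)-f(a')|\le Cs$.

Take a Whitney partition of unity $\chi_Q$ on $\mathbf R^k\setminus f(A)$. For a Whitney cube $Q$ of diameter $s_Q$, choose $a_Q\in A$ with $f(a_Q)$ nearest to $Q$. Define $u(f(a))=d(a)$ for $a\in A$, and off $f(A)$ define
$$u=\sum\chi_Q\,\ell_{a_Q,s_Q}.$$
By (4), (6), and (7),
$$|u-\ell_{a,s}|\le o(1)s\quad\text{on }B(f(a),Cs).\tag{8}$$
By (7) for neighboring cubes, $\nabla u=\nabla\ell_{a_Q,s_Q}+o(1)$ on each bounded $Q$ and its neighbors.

Thus $u$ is uniformly Lipschitz on bounded sets and flat. Use (8) at scales at least comparable to the distance from $f(A)$, and the gradient estimate at smaller scales. Also $u\to\ell$, by (6) and (8) with $s=1$. Finally, (6) and (8), with $a$ a nearest point of $A$ and $s$ its distance, give (5).

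*Step 3: charts.* Let $D_i=\{u_i<0\}$. By Lemma 2.3(a) the functions $u_i\circ f_i$ are flat. By Lemma 2.4(b) and (5), the regions $E_i$ and $f_i^{-1}(D_i)$ satisfy (3) with $L=30$. Let $h_i$ be given by Lemma 4.3 and $\psi_i$ by (T3). Then
$$\Phi_i=h_i^{-1}\circ\phi_i\circ(\psi_i\times\mathrm{id}_W)$$
is an approximating embedding of $B(y,20)$ with $\Phi_i^{-1}(E_i)=H\cap B(y,20)$. The same construction gives $\Phi_i'$ for $E_i'$.

*Step 4: gluing.* The open embeddings $g_i=\Phi_i^{-1}\Phi_i'$ of $B(y,12)$ converge to the inclusion. They preserve $H$ outside $B(y,2)$, since $E_i=E_i'$ outside $B(x_i,1)$. By (T2), alter $g_i$ within the annulus $3<|y\,\cdot|<8$ to be the identity on $4\le|y\,\cdot|\le6$, and replace it by the identity on $B(y,4)$. The resulting embedding $\tilde g_i$ preserves $H$ everywhere.

So $\Phi_i''=\Phi_i\tilde g_i$ is an approximating embedding of $B(y,12)$ which pulls $E_i$ back to $H$ and equals $\Phi_i'$ outside $B(y,8)$. The images of both contain $B(x_i,9)$. Therefore $\Phi_i'(\Phi_i'')^{-1}$, extended by the identity, is a homeomorphism supported in $B(x_i,10)$ which takes $E_i$ to $E_i'$. This contradicts badness.

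## 5. Isoperimetric Regions in Alexandrov Spaces

**5.1. Definitions.** A region $E\subset X$ is an *$\varepsilon$-ball* if there are a metric ball $B=B(p,r)$ of the same volume and a cone $C(\Sigma)\in\mathcal A(\infty)$ such that:

(i) some homeomorphism of $X$, supported in $B(p,2r)$ and moving no point more than $\varepsilon r$, takes $B$ to $E$;

(ii) $(X/r,p)$ is within $\varepsilon$ of the cone, and $(\bar B,\partial B)$ is homeomorphic to the pair formed by the closed unit ball of the cone and $\Sigma$.

In particular, $\partial E$ is homeomorphic to $\Sigma$ and $\bar E$ is a topological cone over it.

Let $\theta_X(r)$ be the infimum of the volume ratios of the $r$-balls in $X$. It is nonincreasing in $r$, with values in $[0,1]$.

The next proposition adapts the argument of [APPS2, Thm. 1.3] to varying spaces.

**5.2. Proposition.** *Suppose $X_i\in\mathcal A(R_i)$, $R_i\to\infty$, and $\theta_{X_i}(r)\to\theta$ for every $r>0$. Let $E_i\subset X_i$ be isoperimetric regions of volume 1. Then the $E_i$ are $(\Lambda,r_0)$-minimizers with uniform constants. Along a subsequence there are points $p_i$ such that $(X_i,p_i)$ converges to a cone of density $\theta$ at its vertex, and*
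$$d_i-(|p_i\cdot|-r)\to0\quad\text{uniformly on }X_i,\qquad\text{where }\theta\omega_nr^n=1.$$

*Proof.* Uniform minimality is proved in [APPS1, §4]. All pointed limits of the $X_i$ have asymptotic ratio at least $\theta$. About a point which nearly attains $\theta_{X_i}(r/2)$, the ball of volume 1 has radius $r+o(1)$. By Bishop–Gromov its perimeter is at most $n/r+o(1)$. So $\limsup P(E_i)\le n/r$.

By (G1), $E_i$ is covered by a bounded number of unit balls. Group these into clusters of bounded diameter whose mutual distances diverge. By (G2) the clusters converge to regions $E^j$ in limit spaces, with $\sum|E^j|=1$ and $\sum P(E^j)\le n/r$. The sharp isoperimetric inequality [APPS2, Thm. 1.1] gives
$$P(E^j)\ge(n/r)\,|E^j|^{(n-1)/n},$$
with equality only for a ball about a vertex of a cone of density $\theta$. By strict concavity there is just one cluster, and equality holds. The signed distance functions converge on bounded sets by (G2). Thus $B(p_i,r-o(1))\subset E_i\subset B(p_i,r+o(1))$, which gives convergence on the rest of $X_i$.

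**5.3. Theorem.** *Given $n\ge2$, $\nu>0$, and $\varepsilon>0$, there is an $N$ with the following property. For every $X\in\mathcal A(R)$, $0<R\le\infty$, there are at most $N$ intervals $[2^j,2^{j+1})$ such that every isoperimetric region whose volume is at most $R^n$ and lies in none of them is an $\varepsilon$-ball.*

*If $X$ is a smooth Riemannian manifold without boundary, these regions also have smooth boundary, and their closures are homeomorphic to the closed Euclidean $n$-ball.*

*Proof.* We claim that for some $\delta=\delta(n,\nu,\varepsilon)\in(0,1)$, the conclusions hold for regions of volume $s^n$ whenever
$$s\le\delta R\qquad\text{and}\qquad\theta_X(\delta s)-\theta_X(s/\delta)\le\delta.\tag{9}$$
This suffices. By monotonicity, the differences $\theta_X(\delta2^j)-\theta_X(2^{j+1}/\delta)$ sum over $j\in\mathbf Z$ to at most $2\log_2(1/\delta)+2$. So the values $s\le R$ violating (9) lie in a bounded number of dyadic intervals.

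If the claim fails, take counterexamples with $\delta\to0$ and rescale to $s=1$. Proposition 5.2 applies along a subsequence. Rescale again so that $B_i=B(p_i,1)$ has the same volume as $E_i$. Then $(X_i,p_i)$ converges to a cone $C(\Sigma)$ with vertex $o$, and both $d_i$ and the signed distance function $d_i'$ of $B_i$ equal $|p_i\cdot|-1+o(1)$ on $X_i$.

Both sequences of regions are fine. Indeed, suppose $y_i\to y$ with $|oy|=1$, and $s_i\to0$. Choose $t_i\ge s_i$ tending to $0$ so slowly that the blow-ups of $d_i$ and of $|p_i\cdot|$ at $y_i$, at scale $t_i$, are both the differential of $|o\,\cdot|$ at $y$. This differential is linear. By Lemma 2.3(c) and (a), the blow-ups of $|p_i\cdot|$ at scale $s_i$ are linear. If $y_i\in\partial E_i$, Proposition 3.4 shows the same for $d_i$. Now apply Lemma 2.4.

The weight $\rho_i=(1/2-|d_i'|)_+$ is good by Proposition 4.4. Since $\rho_i+|d_i'|\ge1/2$, condition (3) holds with $L=\infty$. The inverse of the homeomorphism of Lemma 4.3 gives (i) for large $i$. Property (ii) follows from (T1) for the distance from $o$, with $K$ an annulus about the unit sphere.

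Suppose the $X_i$ are smooth manifolds. By fineness, for large $i$ the region $E_i$ is close to a half-space at every boundary point and all small scales. So $\partial E_i$ is smooth by De Giorgi's regularity theorem. Moreover $\Sigma$ is homeomorphic to $S^{n-1}$, being a space of directions in a noncollapsed limit of manifolds with a lower curvature bound [K2]. Thus the conclusions hold for large $i$, a contradiction.

*Remark.* For $R=\infty$ the theorem covers all sufficiently large volumes, for which isoperimetric regions exist [APPS2, Thm. 1.2]. A lower bound on Ricci curvature would not suffice. In the Ricci-flat Eguchi–Hanson space, all large isoperimetric regions contain the core 2-sphere [CEV], so they are not contractible.

**5.4. Corollary.** *Let $X$ be a compact Alexandrov space of dimension $n\ge2$, and let $\varepsilon>0$. For small prescribed volume, an isoperimetric region $E$ is an $\varepsilon$-ball. It lies within $\varepsilon$ of a point $q$ of least density, and $(\bar E,\partial E)$ is homeomorphic to the pair formed by the closed cone over the space of directions $\Sigma_q$ and its base.*

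*Proof.* The first statement is immediate from Theorem 5.3. For the rest, take isoperimetric regions $E_i$ with volumes tending to $0$, and let $\theta_0=\lim_{r\to0}\theta_X(r)$. Every density is at least $\theta_0$. After rescaling, Proposition 5.2 applies with $\theta=\theta_0$. Let $B(p_i,r_i)$ be the balls from the proof of Theorem 5.3. We may assume that $p_i\to q$. Choose $t_i\ge r_i$ with $t_i\to0$ and $|p_iq|/t_i\to0$.

For $r_i\le s_i\le t_i$ and fixed $c>0$, the volume ratio of $B(p_i,cs_i)$ lies between $\theta_X(cs_i)$ and the ratio of $B(p_i,cr_i)$. So it tends to $\theta_0$, and every limit of $(X/s_i,p_i)$ is a cone of density $\theta_0$ with vertex at the base point. By (T1), for large $i$, balls about $p_i$ whose radii lie in $[r_i,t_i]$ and differ by a factor of at most 2 are homeomorphic, with their boundaries. Hence all balls with radii in this range are. At scale $t_i$ the limit is the tangent cone at $q$. So $q$ has density $\theta_0$, and (T1) identifies the ball with the cone over $\Sigma_q$.

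*Remark.* In an orbifold the density is $1/|G|$, where $G$ is the local group. The limit cone has density $1/|G|$ at its vertex only if $p_i$ is within $o(r_i)$ of the fixed set of $G$, so the balls may be centered there. This recovers the $C^0$ statement of [M2, Thm. 3.4]. In the boundary of a convex body in $\mathbf R^{n+1}$, small isoperimetric regions are topological $n$-balls. In a convex body in $\mathbf R^n$, their relative boundaries are topological $(n-1)$-disks.

The exceptional intervals in Theorem 5.3 cannot be traded for a threshold depending only on $n$, $\nu$, and $\varepsilon$.

**5.5. Proposition.** *For each $n\ge4$ there is a $\nu>0$ such that $\mathcal A(1)$ contains compact nonnegatively curved spaces with isoperimetric regions of arbitrarily small volume which are not simply connected.*

*Proof.* Fix a small $\alpha>0$ and then a much smaller $\tau>0$. Let $M$ be the plane with the metric $dx^2+g(x)^2d\varphi^2$ in polar coordinates. Here $g$ is smooth, concave, and increasing, with $g(x)=x$ near $0$ and $g(x)=\tau(1+\alpha x)$ for $x\ge2\tau$. Then $M$ has nonnegative curvature, and $x$ is a convex function on it. For large $T$,
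$$X_T=\{(m,t,z)\in M\times[0,T]\times\mathbf R^{n-3}:\ |z|+\alpha\,x(m)\le2+\alpha t\}$$
is a compact convex subset of a nonnegatively curved manifold. Its diameter is of order $T$ and its volume is of order $T^n$. By Bishop–Gromov, $X_T\in\mathcal A(T)$ for some $\nu$ independent of $T$.

Let $q$ be a point with $x=2/\alpha$, $t=0$, and $z=0$, and let $v=|B(q,1)|$. On this ball $|z|\le2\alpha$ and $g\le4\tau$, so
$$v\le C(n)\,\tau\,\alpha^{n-3}.$$
Let $E$ be an isoperimetric region of volume $v$. The isoperimetric profile $I$ is symmetric and concave [APPS1], and $I(v)\le P(B(q,1))\le nv$. Hence $I(v')\ge I(v)-n|v'-v|$ for $v'\le|X_T|-v$, and $E$ is an $(n,1)$-minimizer. By (G1), every point of $\bar E$ is within distance 1 of the center of a ball $B(p,c)\subset E$, where $c=c(n)\le1$.

Where $x\le2$, the sections of $X_T$ in the $z$ variable have radius at least 1. So if $x(p)\le1$, then $|B(p,c)|\ge c'(n)\tau$, which exceeds $v$ for small $\alpha$. Thus $x(p)>1$, and $\bar E$ misses the axis $\{x=0\}$. The angle $\varphi$ is therefore a continuous map from $\bar E$ to the circle.

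By convexity, the set of admissible $(x,t,z)$ meets each $c/2$-ball centered in it in volume at least a constant depending only on $n$ and $\alpha$. Integrating over $\varphi$ gives
$$|B(p,c)|\ge c''(n,\alpha)\min\{g(x(p)),1\}.$$
Since this volume is at most $v$, we get $g(x(p))\le C(n,\alpha)\tau$. For small $\tau$, the circle through $p$ about the axis thus lies in $B(p,c)\subset E$. On this circle $\varphi$ has degree one, so $E$ is not simply connected. In $X_T/T\in\mathcal A(1)$, the volume of $E$ is $v/T^n$, which tends to $0$.

## References

[ABS] L. Ambrosio, E. Bruè, D. Semola, Rigidity of the 1-Bakry–Émery inequality and sets of finite perimeter in RCD spaces, GAFA 29 (2019).

[AH] L. Ambrosio, S. Honda, New stability results for sequences of metric measure spaces with uniform Ricci bounds from below, in *Measure Theory in Non-Smooth Spaces*, De Gruyter, 2017.

[APPS1] G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds, arXiv:2201.04916.

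[APPS2] G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds, arXiv:2208.03739.

[APS] G. Antonelli, M. Pozzetta, D. Semola, Uniqueness on average of large isoperimetric sets in noncompact manifolds with nonnegative Ricci curvature, arXiv:2406.07509.

[BGP] Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, Russian Math. Surveys 47 (1992).

[CEV] O. Chodosh, M. Eichmair, A. Volkmann, Isoperimetric structure of asymptotically conical manifolds, J. Differential Geom. 105 (2017).

[DG] G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting, GAFA 26 (2016).

[DT] G. David, T. Toro, Reifenberg parameterizations for sets with holes, Mem. Amer. Math. Soc. 215 (2012).

[F] T. Fujioka, Alexandrov spaces are CS sets, arXiv:2404.14587.

[K1] V. Kapovitch, Perelman's stability theorem, arXiv:math/0703002.

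[K2] V. Kapovitch, Regularity of limits of noncollapsing sequences of manifolds, GAFA 12 (2002).

[Ke] C. Ketterer, Obata's rigidity theorem for metric measure spaces, Anal. Geom. Metr. Spaces 3 (2015).

[KKLS] J. Kinnunen, R. Korte, A. Lorent, N. Shanmugalingam, Regularity of sets with quasiminimal boundary surfaces in metric spaces, arXiv:1105.3058.

[L] N. Lebedeva, Compactness and bi-Lipschitz stability of Alexandrov spaces, arXiv:2612.29362.

[M1] F. Morgan, In polytopes, small balls about some vertex minimize perimeter, arXiv:math/0404357.

[M2] F. Morgan, In orbifolds, small isoperimetric regions are small balls, arXiv:math/0612744.

[MJ] F. Morgan, D. L. Johnson, Some sharp isoperimetric theorems for Riemannian manifolds, Indiana Univ. Math. J. 49 (2000).

[MN] A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, J. Eur. Math. Soc. 21 (2019).

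[MR] F. Morgan, M. Ritoré, Isoperimetric regions in cones, Trans. Amer. Math. Soc. 354 (2002).

[MS] A. Mondino, D. Semola, Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds, arXiv:2107.12344.

[P] A. Petrunin, Alexandrov meets Lott–Villani–Sturm, Münster J. Math. 4 (2011).

[RV] M. Ritoré, E. Vernadakis, Isoperimetric inequalities in Euclidean convex bodies, arXiv:1302.4588.

[S] L. C. Siebenmann, Deformation of homeomorphisms on stratified sets, Comment. Math. Helv. 47 (1972).

[Sa] O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).

[ZZ] H.-C. Zhang, X.-P. Zhu, Ricci curvature on Alexandrov spaces and rigidity theorems, Comm. Anal. Geom. 18 (2010).
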